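\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{remark}{Remark}

\begin{document}

\title{Beyond the Energy Criterion: Sound Radiation and the Instabilities\\
of Solitary Traveling Waves in Hamiltonian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extremum of the energy $H$ of a lattice solitary wave, as a function of its velocity $c$, is commonly taken to imply a change of stability, with a growth rate that obeys a square-root law. We prove that on an infinite lattice both conclusions can fail, and we derive a criterion that replaces them. It applies to supersonic waves of any amplitude and allows long-range and competing interactions. Besides $H'(c)$, it involves the coefficient $\Gamma=M'(cM)'$, where $M(c)$ is the displacement jump across the wave. Waves of Morse index one are nonlinearly unstable whenever $H'(c)<0$. At an extremum with $\Gamma\neq0$, a single eigenvalue $\lambda\approx-H'/(c\Gamma)$ emerges, and if $\Gamma<0$ the waves on both sides are unstable. We show that the latter case occurs in a chain with second-neighbor springs. Finally, we construct lattices with uniformly convex potentials that carry monotone waves of Morse index one with $H'(c)>0$ and arbitrarily many complex unstable Floquet multipliers.
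\end{abstract}

\maketitle

\section{Introduction}

Chains of Fermi-Pasta-Ulam (FPU) type transport energy by means of solitary traveling waves (STWs). Deciding which of these waves are stable is harder than in a continuum. A lattice has no continuous translation symmetry, and so it lacks the conserved quantity on which the standard variational theory~\cite{gss} rests. Stability has been proved near the sonic limit~\cite{fp2,fp3,fp4}, for the Toda lattice~\cite{mp}, and in a high-energy limit~\cite{hm}.

Outside these regimes, the main tool is the dependence of the energy $H$ on the velocity $c$. Building on Friesecke and Pego~\cite{fp3}, Cuevas-Maraver, Kevrekidis, Vainchtein and Xu~\cite{ckvx} argued that an extremum of $H$ at $c=c_0$ suffices for a change of stability, and that it produces a pair of eigenvalues with $\lambda^2\propto c-c_0$. The argument was expanded in~\cite{xckv}, where the essential spectrum is explicitly neglected, and adapted to weighted spaces and multivalued $H(c)$ in~\cite{duran}. These results are local in $c$. Oscillatory instabilities were mentioned as a possibility in~\cite{xckv}, while the weak ones found numerically were attributed in~\cite{duran} to the finite size of the chain.

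Here we give a rigorous criterion that holds along the whole branch and accounts for the essential spectrum. The correction turns out to be of leading order, because a wave that changes its velocity must emit sound. The growth rate is generically {\it linear} in $c-c_0$, and stability {\it need not change} at an extremum of $H$. We also prove that $H'(c)>0$ does not imply stability, even for monotone waves of Morse index one in lattices whose potentials are all uniformly convex. To our knowledge, no such examples were previously known.

The closest precedent is the work of Pego and Weinstein~\cite{pw} on long-wave equations. We follow them in comparing the signs of an Evans function at zero and at infinity; see~\cite{lin} for a related argument in nonlocal models and~\cite{glm} for the use of Fredholm determinants. For the generalized Korteweg-de Vries (KdV) equation, the triple zero at the threshold and the linear law are known~\cite{pw,ccp}. The coefficient there is a square, so that the anomalous case found below cannot occur. The product that we call $\Gamma$ appears in~\cite{fp2} as the symplectic self-pairing of a neutral mode.

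Section~\ref{sec:crit} sets up the problem and presents the criterion, and Sec.~\ref{sec:floq} passes to Floquet multipliers and nonlinear instability. Three examples are given in Sec.~\ref{sec:ex}, and open questions in Sec.~\ref{sec:concl}. The longer proofs are in Appendices~\ref{app:det}--\ref{app:osc}.

\section{The Spectrum in the Moving Frame and a Corrected Energy Criterion}
\label{sec:crit}

Consider the Hamiltonian
\beq
\begin{gathered}
H=\sum_{n\in\mathbb Z}\Big[\frac{p_n^2}{2}+\sum_{m\ge1}V_m(u_{n+m}-u_n)\Big],\\
V_m(r)=\tfrac12\kappa_mr^2+W_m(r).
\end{gathered}
\label{ham}
\eeq
The $\kappa_m$ decay exponentially and may have either sign. The $W_m$ are smooth and $O(r^3)$ at zero, and only finitely many are nonzero. We assume that
\[
\Omega^2(k)=4\sum_m\kappa_m\sin^2(mk/2)
\]
is nonnegative and not identically zero. Let $s(k)=|\Omega(k)/k|$ be the phase velocity, $c_s=s(0)$ the sound speed, and $c_*=\max s$. This class includes the Toda, $\alpha$-FPU and Kac-Baker lattices of~\cite{ckvx}. We write
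\[
A_mf(\xi)=\int_{\xi-m/2}^{\xi+m/2}f,\qquad \nabla_m=\partial_\xi A_m,
\]
and $\langle f,g\rangle=\int fg\,d\xi$, without complex conjugation.

We study waves $u_n=U(\xi)$, $\xi=n-ct$, with $c>c_*$ and with $w=U_\xi\in L^2(\mathbb R)$ even and nonzero. They satisfy
\beq
c^2w=\sum_mA_mV_m'(A_mw).
\label{prof}
\eeq
The linearization of Eq.~\eqref{prof} is the self-adjoint operator
\[
L=c^2-s^2(-i\partial_\xi)-Q,\quad Q=\sum_mA_mW_m''(A_mw)A_m .
\]
Its essential spectrum is positive, and the number $n_L$ of its negative eigenvalues is the {\it Morse index} of the wave. The case $n_L=1$ corresponds to the spectral hypothesis of~\cite{gss}. By an STW we always mean a wave as above that is nondegenerate, i.e., $\ker L=\mathrm{span}\{w_\xi\}$.

Every STW decays exponentially and belongs to a smooth family parametrized by $c$ (Appendix~\ref{app:det}). With $w_c=\partial_cw$, Eq.~\eqref{prof} gives $Lw_c=-2cw$. Averaging the conserved energy over a time $1/c$ yields $H=\int[c^2w^2/2+\sum V_m(A_mw)]d\xi$, and therefore
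\beq
\frac{H'(c)}{c}=\langle w,w+2cw_c\rangle=\frac{d}{dc}\big(c\|w\|^2\big).
\label{Hp}
\eeq
We also need
\beq
M=\int w\,d\xi,\qquad P=cM,\qquad \Gamma=M'(c)P'(c).
\label{Gam}
\eeq
Here $M$ is the jump of the displacement, and $-P$ is the total momentum of the particles.

Perturbations $e^{\lambda t}x(n-ct)$ of the displacement obey
\beq
(\lambda-c\partial_\xi)^2x=\sum_m\nabla_m\big[V_m''(A_mw)\nabla_mx\big].
\label{ev}
\eeq
We call $\lambda$ an unstable eigenvalue if $\re\lambda>0$ and there is a nonzero solution $x\in H^2(\mathbb R)$. For $\re\lambda>0$, the symbol
\[
\Delta(k,\lambda)=(ck+i\lambda)^2-\Omega^2(k)
\]
has no real zeros. Let $G_\lambda$ be the Fourier multiplier $k^2/\Delta$, so that $L=G_0^{-1}-Q$. With $y=x_\xi$, Eq.~\eqref{ev} reads $\hat x=-ik\,\widehat{Qy}/\Delta$, which is equivalent to $y=G_\lambda Qy$. Since $Q$ is of trace class, the unstable eigenvalues are exactly the zeros of the analytic function
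\[
D(\lambda)=\det(1-QG_\lambda),\qquad\re\lambda>0 .
\]

We prove in Appendix~\ref{app:det} that {\it $D$ is real for $\lambda>0$, tends to $1$ as $\lambda\to+\infty$, and continues analytically to a disc around the origin, where}
\beq
D=(-1)^{n_L+1}C(\lambda)\,\lambda^2\Big[\frac{H'(c)}{c}+\Gamma\lambda+O(\lambda^2)\Big].
\label{main}
\eeq
{\it The analytic factor $C$ has no zeros in the disc and is positive for real $\lambda$. The disc and the remainder are locally uniform in $c$.} The criterion consists of three consequences of this formula.

(i) {\it If $H'(c)\ne0$, the number of positive zeros of $D$, counted with multiplicity, is odd exactly when $(-1)^{n_L}H'(c)>0$. In particular, every STW with $n_L=1$ and $H'(c)<0$ has a real unstable eigenvalue.} This follows by comparing the signs of $D$ near $0$ and near $+\infty$.

(ii) {\it Let $H'(c_0)=0$ and $\Gamma(c_0)\neq0$. For $c$ near $c_0$, the function $D/\lambda^2$ has exactly one zero near the origin. It is real, and}
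\beq
\begin{split}
\lambda&=-\frac{H'(c)}{c\,\Gamma(c)}+O\big(H'(c)^2\big)\\
&=-\frac{H''(c_0)}{c_0\Gamma(c_0)}(c-c_0)+O(|c-c_0|^2).
\end{split}
\label{law}
\eeq
Indeed, Rouch\'e's theorem applies to the bracket in Eq.~\eqref{main}, and nonreal zeros would come in pairs. When this zero is positive, it is the only small unstable eigenvalue. Otherwise there is none.

(iii) {\it Let $n_L=1$, $H'(c_0)=0$ and $\Gamma(c_0)<0$. Then all waves with $c$ near $c_0$, including $c=c_0$, have a real unstable eigenvalue bounded away from zero. Those with $H'(c)>0$ have a second one, given by Eq.~\eqref{law}.} To see this, fix a small $\lambda_1>0$ with $D(\lambda_1)<0$ at $c=c_0$. The inequality persists for nearby $c$, so $D$ has a zero in $(\lambda_1,\infty)$.

\begin{remark}\rm
The square-root law of~\cite{ckvx} relies on a localized generalized eigenvector that the linearized operator maps to the $c$-derivative of the wave. In strain and velocity variables, each component of that operator is a sum of derivatives and differences. Hence an integrable image of an $H^1$ function has zero integral. The $c$-derivative of the wave has integrals $M'$ and $-P'$, which cannot both vanish if $M\ne0$. Thus the required vector does not exist for any wave with a displacement jump. If $\Gamma(c_0)=0$, Eq.~\eqref{main} does give a square-root law, provided that $H''(c_0)$ and the next coefficient in the bracket are nonzero.
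\end{remark}

The identity $4c_s\Gamma=(P'+c_sM')^2-(P'-c_sM')^2$ suggests an interpretation. The two squares correspond to the forward and backward sound emitted by an accelerating wave. A unidirectional model such as KdV retains only the first.

\section{The Floquet Picture and Nonlinear Instability}
\label{sec:floq}

We take as the phase space the strains $r_n=u_{n+1}-u_n$ and velocities $p_n$ in $\ell^2\times\ell^2$. As in~\cite{fp3,ckvx}, let $\mathcal F$ be the flow over the time $1/c$, followed by a shift back by one site. Every point of the orbit $\mathcal O$ of the wave is fixed by $\mathcal F$. Near $\mathcal O$, the first and second derivatives of $\mathcal F$ are uniformly bounded. Let $\mathcal M$ be its derivative at one point of $\mathcal O$.

The corresponding operator for the harmonic lattice has a matrix symbol with eigenvalues $e^{ik\pm i\Omega/c}$. By Duhamel's formula, $\mathcal M$ is a compact perturbation of it. The spectrum of $\mathcal M$ in $|\mu|>1$ thus consists of isolated eigenvalues, the unstable Floquet multipliers.

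These are precisely the numbers $\mu=e^{\lambda/c}$ with $\lambda$ an unstable eigenvalue. One direction follows by sampling $e^{\lambda t}x(n-ct)$. Conversely, an eigenvector of $\mathcal M$ generates a linearized solution $e^{\lambda t}(r,p)(n-ct)$ with $r,p\in H^1$. Then $x=(\lambda-c\partial_\xi)^{-1}p$ satisfies $r=x(\cdot+1)-x$ and solves Eq.~\eqref{ev}.

Moreover, {\it an unstable eigenvalue implies orbital instability in $\ell^2\times\ell^2$}. The argument is the standard one for maps~\cite{henry}. The spectral radius $\mu_*>1$ is attained at an eigenvalue. Let $v\neq0$ be the real part of a corresponding eigenvector. Then $\|\mathcal M^jv\|$ and $\|\mathcal M^j(\mathcal M-1)v\|$ are comparable to $\mu_*^j$, and $\|\mathcal M^j\|=O(\mu_*^{3j/2})$. Starting from $v_0=\eta v$, the deviation from the fixed point obeys $v_{j+1}=\mathcal Mv_j+O(\|v_j\|^2)$. Induction gives
\[
v_j=\eta\mathcal M^jv+O(\eta^2\mu_*^{2j})
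\]
as long as $\eta\mu_*^j$ stays below a small constant. Hence $\|v_{j+1}-v_j\|$ reaches a size independent of $\eta$. Since $\mathcal F$ is Lipschitz near $\mathcal O$ and fixes it pointwise, the distance to $\mathcal O$ also reaches such a size.

\section{Analytically Tractable Examples}
\label{sec:ex}

We now take harmonic springs with a stiff nearest-neighbor core,
\beq
W_1(r)=\Phi\Big(\frac{r-1}{\delta}\Big),\qquad W_m=0\quad(m\ge2).
\label{core}
\eeq
Here $\Phi$ is smooth, vanishes on $(-\infty,0]$, and has $\Phi''>0$ on $(0,\infty)$. These lattices belong to the model class of~\cite{ckvx}. With $\omega=2\sin(k/2)$, define
\[
g(c)=\frac1{2\pi}\int_{\mathbb R}\frac{\omega^2\,dk}{c^2k^2-\Omega^2},\qquad S(c)=\frac1{2g(c)} .
\]
Appendix~\ref{app:core} shows that on any compact velocity interval in $(c_*,\infty)$ there is, for small $\delta$, a smooth family of STWs with $n_L=1$. As $\delta\to0$,
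\beq
H'\to cS'',\qquad M\to\bar M=\frac{2S}{c^2-c_s^2},
\label{lim}
\eeq
uniformly with all derivatives in $c$. It also shows that $S'''>0$ and that $S''$ has exactly one zero $\bar c$. For small $\delta$, the energy therefore has a nondegenerate minimum at some $c_0\to\bar c$, and
\beq
\Gamma(c_0)\to\frac{\bar M(\bar c)^2}{\bar c}\,h(1+h),\qquad h=\frac{\bar c\,\bar M'(\bar c)}{\bar M(\bar c)} .
\label{h}
\eeq

Our first example is the Kac-Baker lattice~\cite{mgm}, with $\kappa_m=\delta_{m,1}+\rho(e^\gamma-1)e^{-\gamma m}$, for which $c_*=c_s$. Let $S_0$ denote $S$ at $\rho=0$. Fix $c_s$ above the zero of $S_0''$ and let $\gamma\to0$, so that $\rho\to0$. By dominated convergence, $S\to S_0$ with its derivatives at each $c>c_s$. Hence $\bar c\to c_s$.

Choose $c_1>c_s$ with $S_0(c_1)>(c_1-c_s)S_0'(c_1)$. Since $S$ is increasing and convex on $[\bar c,c_1]$,
\[
0<\frac{S'(\bar c)}{S(\bar c)}\le\frac{S'(c_1)}{S(c_1)-(c_1-c_s)S'(c_1)},
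\]
and the right side stays bounded. It follows that $h=\bar cS'/S-2\bar c^2/(\bar c^2-c_s^2)\to-\infty$. Thus $\Gamma(c_0)>0$ if first $\gamma$ and then $\delta$ are taken small. {\it An unstable eigenvalue emerges on the side where $H'<0$, and it follows the linear law~\eqref{law}.}

Our second example has competing first- and second-neighbor springs, as in~\cite{tv}:
\beq
\kappa_1=1+3\beta,\qquad\kappa_2=-\beta,\qquad0\le\beta\le1,
\label{nnn}
\eeq
with all other $\kappa_m=0$. Then $\Omega^2=(1-\beta)\omega^2+\beta\omega^4$, and for $\beta<1$ the total potential energy is uniformly convex in the strains. From Eq.~\eqref{lim},
\beq
\frac{d}{dc}\frac1{\bar M}=\frac c\pi\int_{\mathbb R}\frac{\omega^2}{k^2}\,\frac{c_s^2-s^2}{(c^2-s^2)^2}\,dk .
\label{Mp}
\eeq
At $\beta=0$ we have $s\le c_s$, so $h<0$. At $\beta=1$ we have $c_s=0$, so $h>0$. The zero $\bar c$ is unique and simple, hence $h$ is continuous in $\beta$. Therefore $-1<h<0$ on a nonempty open subset of $(0,1)$, where Eq.~\eqref{h} and (iii) apply.

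We conclude that {\it for an open set of $\beta$ and small $\delta$, the STWs of the lattice~\eqref{core}, \eqref{nnn} are orbitally unstable at all velocities near a nondegenerate minimum of $H$. Those with $H'(c)>0$ have at least two real multipliers $\mu>1$, although $n_L=1$.} An extremum of the energy is thus not sufficient for a transition between stability and instability.

The last example shows that the failure of the energy test is not limited to competing springs or to the vicinity of an extremum. Fix $N\ge2$ and retain only
\beq
V_1=\frac{\kappa r^2}2+\frac{\epsilon r^4}4,\qquad V_N=\frac{r^2}2+\Phi\Big(\frac{r-1}\delta\Big).
\label{sub}
\eeq
{\it For every $N\ge2$ there are $\delta,\epsilon,\kappa>0$ such that this lattice, whose potentials are uniformly convex, has an STW with $w>0$, $n_L=1$ and $H'(c)>0$ that possesses at least $2(N-1)$ distinct nonreal multipliers outside the unit circle.}

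For $\epsilon=\kappa=0$ the lattice splits into $N$ interlaced chains, each carrying the same pulse. A weak coupling makes the pulses oscillate relative to each other. In terms of the uncoupled wave, put $f_\pm=f(\cdot\pm\frac12)$, $b=3(A_1w)^2$, and
\[
b_1=\frac12\int b\,(w_++w_-)\,d\xi,\qquad b_2=\int b\,w_+w_-\,d\xi .
\]
Let $\theta=2\pi j/N$ with $1\le j\le N-1$, and $\sigma=2-2\cos\theta$. For $\kappa=0$ and $H'>0$, Appendix~\ref{app:osc} finds two exponents $\lambda$ for each $j$, with
\beq
\begin{split}
\im\lambda&=\pm\sqrt{\epsilon c\sigma b_2/H'}+O(\epsilon),\\
\re\lambda&=\frac{\epsilon c\sigma}{2H'}\,M'\Big(\frac{cP'}{H'}\,b_2-b_1\Big)+O(\epsilon^{3/2}).
\end{split}
\label{osc}
\eeq
If $\re\lambda>0$, then $e^{i\theta+\lambda/c}$ is an unstable multiplier. We show there that $M'$ and the expression in parentheses are both negative for suitable fast waves, and we complete the proof of the statement.

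Growth of an oscillation through its own radiation is a known mechanism in other systems~\cite{hbw}, and oscillatory instabilities caused by discreteness occur for dark solitons~\cite{jk}. In the present setting it implies that no function of $n_L$ bounds the number of unstable multipliers, in contrast with the Hamiltonian index counts of~\cite{kks}.

\section{Conclusions and Open Problems}
\label{sec:concl}

For supersonic lattice waves of Morse index one, decreasing energy implies nonlinear instability at any distance from a threshold. The converse is false, even for convex interactions. At an extremum of the energy, the onset of instability is governed by $\Gamma$, which can be evaluated from the wave profiles alone.

Several questions remain. Our examples use a stiff core, and we have not determined the sign of $\Gamma$ for the cubic potential simulated in~\cite{ckvx,duran}. Those computations found a square-root law on periodic domains. The eigenfunction associated with Eq.~\eqref{law} has a tail whose length is of order $1/\lambda$, so we expect a crossover to the linear law once the ring is longer than this tail, but we have not proved it. We also do not treat algebraically decaying interactions, or the nonlinear dynamics at $c=c_0$ when $\Gamma>0$. Finally, sufficient conditions for stability beyond nearest-neighbor chains are still needed. Our examples show that they must involve more than $H'$, $n_L$ and convexity.

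\appendix

\section{Proof of the expansion of the determinant}
\label{app:det}

Choose $\alpha>0$ such that $s^2(k)$ is analytic and bounded, and $|c^2-s^2|$ is bounded below, in $|\im k|\le\alpha$. Let
\[
E_\pm=\{f:e^{\pm\alpha\xi}f\in L^2\},\qquad E=E_+\cap E_- .
\]
We use the following consequence of the Paley-Wiener theorem. A multiplier that is bounded and analytic for $0\le\im k\le\alpha$ acts boundedly on $L^2$ and on $E_+$, and the two actions agree on the intersection. The same holds for $E_-$ and the lower strip.

{\it Decay and continuation.} Equation~\eqref{prof} reads $w=G_0\sum A_m\rho_mA_mw$, where $\rho_m=W_m'(A_mw)/A_mw$ tends to zero at infinity. Split each $\rho_m$ into a compactly supported part and a uniformly small part. The first contributes a source in $E$. The second is inverted by a Neumann series that converges in $L^2$ and in $E_\pm$. Hence $w\in E$, and differentiation of the equation gives $w_\xi\in E$.

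Consequently $q_m=W_m''(A_mw)=O(e^{-\alpha|\xi|})$. The operator $A_mq_mA_m$ is a product of two Hilbert-Schmidt operators, so $Q$ is of trace class on $L^2$ and $E_\pm$. It maps both $L^2$ and $E_+$ into $L^2\cap E_+$.

On the even functions in $E$, the operator $L$ is Fredholm of index zero and injective. The implicit function theorem thus continues $w$ smoothly in $c$, and likewise in the parameters $\epsilon,\kappa$ of Eq.~\eqref{sub}. The simple isolated eigenvalue $0$ of $L$ stays at zero because $Lw_\xi=0$. Nondegeneracy and $n_L$ therefore persist.

{\it Large $\lambda$.} For $\lambda>0$ the operator $G_\lambda$ is real, and
\[
|\Delta|=|ck-\Omega+i\lambda|\,|ck+\Omega+i\lambda|\ge(c^2-c_*^2)k^2 .
\]
So $G_\lambda$ and its adjoint are uniformly bounded and tend strongly to zero as $\lambda\to+\infty$. It follows that $QG_\lambda\to0$ in trace norm, and $D\to1$.

{\it Continuation to $\lambda=0$.} On $E_+$, the operator $If=\int_\xi^\infty f$ is bounded and has symbol $i/k$. Its transpose on $E_-$ is $I^Tf=\int_{-\infty}^\xi f$. For small $\lambda$, the multiplier $k^2/\Delta$ acts on $E_+$ as
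\[
G_\lambda=(G_0^{-1}+2c\lambda I+\lambda^2I^2)^{-1},
\]
which is analytic in $\lambda$.

We claim that for small $\lambda$ with $\re\lambda>0$,
\beq
\Delta(k,\lambda)\ne0\quad\text{for }0\le\im k\le\alpha .
\label{strip}
\eeq
Since $\Delta=k^2(c^2-s^2)+2ic\lambda k-\lambda^2$, all zeros in $|\im k|\le\alpha$ are $O(\lambda)$. Rescaling $k$ by $\lambda$ and applying Rouch\'e's theorem shows that there are two,
\[
k=-\frac{i\lambda}{c\mp c_s}+o(\lambda).
\]
They lie in the lower half-plane for $\lambda>0$, and they cannot reach the real axis while $\re\lambda>0$. This proves Eq.~\eqref{strip}.

For these $\lambda$, the realizations of $QG_\lambda$ on $L^2$ and on $E_+$ agree on $L^2\cap E_+$, which contains both ranges. They have the same nonzero eigenvalues and algebraic multiplicities, hence the same determinant. The determinant on $E_+$ is the required continuation of $D$.

{\it Reduction to a scalar function.} Let $e=w_\xi$ and $\Pi f=\langle e,f\rangle e/\|e\|^2$. On $E_+$, the operator $L+\Pi$ is Fredholm of index zero. An element of its kernel satisfies $f=G_0(Q-\Pi)f\in L^2$ and so vanishes. Thus $L+\Pi$ is invertible.

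For any operator $\mathcal P$ on $E_+$ close to $L$, put
\[
R=(\mathcal P+\Pi)^{-1},\qquad d=\|e\|^2-\langle e,Re\rangle .
\]
Then $\mathcal P=(1-\Pi R)(\mathcal P+\Pi)$ and $\det(1-\Pi R)=d/\|e\|^2$. In particular, $\mathcal P$ has a kernel exactly when $d=0$.

Let $y_1=e-\lambda w_c$ and $y_2=e+\lambda w_c$. By parity, $\Pi y_1=\Pi y_2=e$. Hence $Re=y_1-R\mathcal Py_1$ and $R^Te=y_2-R^T\mathcal P^Ty_2$, which give the exact identity
\beq
d=\langle y_2,\mathcal Py_1\rangle-\langle\mathcal P^Ty_2,R\,\mathcal Py_1\rangle .
\label{red}
\eeq

We apply it to $\mathcal P_\lambda=L+2c\lambda I+\lambda^2I^2$. From $Le=0$, $Lw_c=-2cw$, $Ie=-w$ and $I^Te=w$, we get
\[
\mathcal P_\lambda y_1=-\lambda^2I(w+2cw_c+\lambda Iw_c)
\]
and $\mathcal P_\lambda^Ty_2=O(\lambda^2)$. Therefore
\[
d=-\lambda^2\langle w+\lambda I^Tw_c,\;w+2cw_c+\lambda Iw_c\rangle+O(\lambda^4).
\]
By Eq.~\eqref{Hp}, the constant term of the pairing is $H'/c$. For $f,g\in E$ we have $\langle f,Ig\rangle+\langle g,If\rangle=\int f\int g$. The coefficient of $\lambda$ in the pairing is thus
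\[
\begin{split}
\langle w,Iw_c\rangle+\langle w_c,Iw\rangle&+2c\langle w_c,Iw_c\rangle\\
&=MM'+cM'^2=\Gamma .
\end{split}
\]

Finally, $1-QG_\lambda=\mathcal P_\lambda G_\lambda$ implies
\[
D=\frac{d}{\|e\|^2}\,\det\big(1-(Q-\Pi)G_\lambda\big).
\]
At $\lambda=0$, the last determinant can again be computed on $L^2$. It equals that of $G_0^{1/2}(L+\Pi)G_0^{1/2}$, which is self-adjoint and invertible and has $n_L$ negative eigenvalues. Its sign is $(-1)^{n_L}$. All the operators depend continuously on $c$, and Eq.~\eqref{main} follows with the stated uniformity.

\section{Solitary waves in lattices with a stiff core}
\label{app:core}

We reduce the contact zone to an ordinary differential equation, in the spirit of~\cite{hm}. Throughout, $c$ ranges over a compact interval in $(c_*,\infty)$.

{\it Existence.} Let $K$ be the convolution kernel of $A_1G_0A_1$, so that $K(0)=g$. It suffices to solve $r=K*F$ with $F=W_1'(r)$, and to put $w=G_0A_1F$. Since $\hat K=\omega^2/(ck)^2+O(k^{-4})$, the kernel is $c^{-2}\max(1-|\xi|,0)$ plus an even $C^2$ function. Hence
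\[
k_\delta(z)=\frac{K(\delta z)-g}{\delta}\to k_0(z)=-\frac{|z|}{c^2}
\]
locally uniformly, with all $c$-derivatives. Also $\hat K\ge0$ is integrable, so $K(\xi)<g$ for $\xi\neq0$ and $K\to0$ at infinity. Thus $K\le g[1-a\min(|\xi|,1)]$ for some $a>0$.

For an even $Y\in C[-Z,Z]$ and $\tau\in\mathbb R$, consider
\beq
Y=\tau+k_\delta*\Phi'(Y),\qquad g\!\int\Phi'(Y)\,dz=1+\delta\tau,
\label{inner}
\eeq
with integrals over $[-Z,Z]$. Let $Y_0$ be the even solution of
\[
c^2Y_0''=-2\Phi'(Y_0),\qquad\Phi(Y_0(0))=(2cg)^{-2}.
\]
It is concave and positive on an interval $(-z_0,z_0)$. By the first integral, it is linear outside this interval with slopes $\mp1/(c^2g)$. So $\int\Phi'(Y_0)=1/g$, and $Y_0$ solves Eq.~\eqref{inner} at $\delta=0$ with a constant $\tau_0$ independent of $Z>z_0$. Fix $Z$ such that $a(Z-z_0-1)>|\tau_0|+1$ for all $c$ considered.

The linearization of Eq.~\eqref{inner} at $\delta=0$ is Fredholm of index zero. The first component of an element of its kernel solves
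\beq
-\ell c^2\varphi''=2\Phi''(Y_0)\varphi,\qquad\varphi'(\pm z_0)=0,
\label{sl}
\eeq
with $\ell=1$. It is then a multiple of the odd function $Y_0'$, so the even kernel is trivial. The implicit function theorem gives solutions $(Y,\tau)\to(Y_0,\tau_0)$, with all $c$-derivatives.

For small $\delta$, the function $F(\xi)=\Phi'(Y(\xi/\delta))/\delta$ is supported in $|\xi|\le\delta(z_0+1)$; we extend it by zero. By Eq.~\eqref{inner}, $r=K*F$ equals $1+\delta Y(\xi/\delta)$ for $|\xi|\le\delta Z$. Elsewhere,
\[
r\le(1+\delta\tau)\big[1-a\delta(Z-z_0-1)\big]<1 .
\]
Hence $F=W_1'(r)$ on the whole line, as required.

Now $M=\int F/(c^2-c_s^2)$, and $\partial_cG_0=-2cG_0^2$ gives
\[
c\|w\|^2=-\tfrac12\langle F,(\partial_cK)*F\rangle\to-\frac{g'}{2g^2}=S' .
\]
In the variable $z=\xi/\delta$, these expressions converge with all $c$-derivatives. Together with Eq.~\eqref{Hp}, this proves Eq.~\eqref{lim}. If $\chi_m$ denotes the indicator function of $[-m/2,m/2]$, we also have
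\beq
w\to G_0\chi_1/g\quad\text{in }L^2 .
\label{wlim}
\eeq

{\it Nondegeneracy and index.} The negative and zero eigenvalues of $L$ are counted by the eigenvalues of $\sqrt{q_1}A_1G_0A_1\sqrt{q_1}$ that are larger than and equal to $1$, respectively. In the variable $z$, this operator has the kernel
\[
\psi(z)\big[g/\delta+k_\delta(z-z')\big]\psi(z'),\qquad\psi=\sqrt{\Phi''(Y)} .
\]
Its largest eigenvalue tends to infinity as $\delta\to0$. Its compression to $\psi^\perp$ does not involve $g/\delta$ and converges in norm.

An eigenfunction of the limit with eigenvalue $\ell>0$ has the form $\sqrt{\Phi''(Y_0)}\,\varphi$, where $\varphi$ is a nonconstant solution of Eq.~\eqref{sl}. Since $Y_0'$ has exactly one zero, Sturm's theorem shows that $\ell=1$ is the largest such eigenvalue and is simple. By the min-max principle, the third eigenvalue of the full operator is below $1$ for small $\delta$. The second must then equal $1$, because $Lw_\xi=0$. The wave is therefore nondegenerate, with $n_L=1$.

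{\it The function $S$.} The measure $\omega^2dk/(2\pi k^2)$ has total mass one. In its $L^2$ space, $g$ is the diagonal element of the resolvent $(c^2-s^2)^{-1}$ at the constant function $1$. The Schur complement formula gives
\[
2S=c^2-\mathrm{const}-\int_{[0,c_*^2]}\frac{d\nu(t)}{c^2-t},
\]
where the finite positive measure $\nu$ is nonzero because $s$ is not constant. Expanding in powers of $t/c^2$ shows that $S'''>0$ and that $S''\to1$ as $c\to\infty$.

At a point $k_*$ where $s=c_*$, we have $\omega^2/k^2>0$ and $c_*^2-s^2=O(|k-k_*|^2)$. Hence $g\to\infty$ as $c\downarrow c_*$, while $(c^2-c_*^2)g\to0$ by dominated convergence. Thus $S\to0$ and $S/(c-c_*)\to\infty$, which is impossible for a convex function. It follows that $S''$ has exactly one zero.

\section{Proof of the oscillatory instability}
\label{app:osc}

{\it The uncoupled wave.} Let $\tilde w$ be the wave of Appendix~\ref{app:core} for the nearest-neighbor chain with $\kappa_1=1$ and velocity $\tilde c$. It is positive, because $G_0=\sum_{l\ge0}\tilde c^{-2l-2}A_1^{2l}$ and $F\ge0$. Then
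\[
w(\xi)=\tilde w(\xi/N)/N,\qquad c=N\tilde c,
\]
is an STW of the lattice~\eqref{sub} at $\epsilon=\kappa=0$. It has $n_L=1$, $H=N\tilde H$ and $M=\tilde M$.

Let first $\delta\to0$ and then $\tilde c\to\infty$. The function $\tilde c^2g$ is analytic in $\tilde c^{-2}$ and equals $1$ at infinity. Equations~\eqref{lim} and~\eqref{wlim} therefore give $H'/c\to1/N$, $P'\to1$, and $Nw\to\chi=\chi_N$ in $L^2$. Since $b_1$ and $b_2$ are continuous in $w\in L^2$,
\[
\frac{cP'}{H'}b_2-b_1\to-\frac3{2N^3}\int(A_1\chi)^2(\chi_+-\chi_-)^2=-\frac1{N^3}.
\]
Moreover, $\bar M'<0$ at every $\tilde c$ by Eq.~\eqref{Mp}. We can thus fix a large $\tilde c$, and then a small $\delta$, such that
\beq
H'>0,\qquad b_2>0,\qquad M'\Big(\frac{cP'}{H'}b_2-b_1\Big)>0 .
\label{signs}
\eeq

{\it The exponents.} Keep $\kappa=0$ and continue the wave to small $\epsilon>0$. In Eq.~\eqref{ev}, set $x=e^{i\theta\xi}X$ and write the eigenvalue as $ic\theta+\lambda$. The term with $m=N$ is unchanged, since $e^{iN\theta}=1$. The term with $m=1$ acquires the addition $\epsilon TX$, where
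\[
\begin{split}
TX(\xi)&=(e^{i\theta}-1)\,b(\xi+\tfrac12)X(\xi+1)\\
&\quad+(e^{-i\theta}-1)\,b(\xi-\tfrac12)X(\xi-1).
\end{split}
\]
For $X=-Iy$ with $y\in E_+$, one integration turns the equation into $\mathcal Py=0$, with $\mathcal P=\mathcal P_\lambda-\epsilon ITI$.

We use Eq.~\eqref{red} again. Its last term is $O(|\lambda|^4+\epsilon^2)$, and its first term gains
\[
\epsilon\langle w+\lambda I^Tw_c,\;T(w+\lambda Iw_c)\rangle .
\]
Since $w_c$ is even, $Iw_c=M'/2-\zeta$ and $I^Tw_c=M'/2+\zeta$, where $\zeta=\int_0^\xi w_c$. The formula
\[
\langle f,Tg\rangle=\int b\,\big[(e^{i\theta}-1)f_-g_++(e^{-i\theta}-1)f_+g_-\big]
\]
yields
\begin{gather*}
\langle w,Tw\rangle=-\sigma b_2,\qquad\langle w,T1\rangle+\langle1,Tw\rangle=-2\sigma b_1,\\
\langle\zeta,Tw\rangle-\langle w,T\zeta\rangle=ib_3,
\end{gather*}
where $b_3=2\sin\theta\int b\,(\zeta_-w_+-\zeta_+w_-)$ is real. Hence
\[
\begin{split}
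-d&=\frac{H'}c\lambda^2+\Gamma\lambda^3+\epsilon\sigma b_2\\
&\quad+\epsilon\lambda(\sigma M'b_1-ib_3)+O(|\lambda|^4+\epsilon^2).
\end{split}
\]
Evaluating the coefficients at $\epsilon=0$ changes only the remainder. With $\lambda=\sqrt\epsilon\,z$ and $z$ bounded, the equation $d=0$ becomes
\[
\frac{H'}cz^2+\sigma b_2+\sqrt\epsilon\,z\,(\Gamma z^2+\sigma M'b_1-ib_3)=O(\epsilon).
\]
At $\epsilon=0$ it has two simple roots, $z_*^2=-c\sigma b_2/H'$. By Rouch\'e's theorem they persist, and
\[
z=z_*-\frac{c\sqrt\epsilon}{2H'}(\Gamma z_*^2+\sigma M'b_1-ib_3)+O(\epsilon).
\]
This is Eq.~\eqref{osc}, and Eq.~\eqref{signs} gives $\re\lambda>0$.

The corresponding $X\in E_+$ is obtained by applying the multiplier $-1/\Delta$ to $\partial_\xi Qy+\epsilon TX$, which lies in $L^2\cap E_+$. By Eq.~\eqref{strip}, $X\in H^2$. Thus $ic\theta+\lambda$ is an unstable eigenvalue. For small $\epsilon$, the $2(N-1)$ multipliers $e^{i\theta+\lambda/c}$ are distinct and nonreal.

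{\it Uniform convexity and positivity.} Fix such an $\epsilon$ and take $\kappa>0$ small. The wave, the inequality $H'>0$ and the index $n_L=1$ persist by Appendix~\ref{app:det}. The determinant is continuous in $\kappa$, locally uniformly in $\re\lambda>0$, so its zeros persist by Hurwitz's theorem.

It remains to check that $w>0$. Equation~\eqref{prof} states that $\mathcal Kw=c^2w$, where
\[
\mathcal K=\sum_mA_m\frac{V_m'(A_mw)}{A_mw}A_m .
\]
This self-adjoint operator has essential spectrum below $c^2$. Its kernel dominates that of $A_N^2$, so it is positivity preserving and irreducible. By the Perron-Frobenius theorem, its top eigenvalue is simple and isolated, and is the only one with a positive eigenfunction. At $\epsilon=\kappa=0$ we have $w>0$, so this eigenvalue is $c^2$. Since $\mathcal K$ is norm continuous in $(\epsilon,\kappa)$, the eigenvalue $c^2$ remains the top one for small parameters, and $w$ remains positive.

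\end{document}
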